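\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dz}{\mathrm{d}z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\textit{#1}}: }
\newcommand{\finstep}{\hfill$\lrcorner$\par}
\newcommand{\finproof}{\hfill$\square$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{A short proof of Pagot's theorem on $\fp$-vector spaces of
logarithmic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $\lambda\in\{1,2,3\}$. Pagot proved that, in
characteristic $p$, the projective line carries an $\fp$-plane of logarithmic
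forms whose nonzero members have $\lambda p$ poles and vanish only at $\infty$
exactly when $(p,\lambda)=(3,2)$. We give a short proof that treats all odd
primes together and uses only Lagrange interpolation and the Frobenius map.
\end{abstract}

{\def\thefootnote{\relax}
\footnotetext{\textbf{Keywords}: logarithmic differential forms, spaces
$L_{m+1,n}$, local lifting problem.}}

\begin{center}
\textbf{Introduction}
\end{center}

Let $k$ be an algebraically closed field whose characteristic $p$ is odd. A
space $L_{m+1,n}$ is an $n$-dimensional $\fp$-vector space of logarithmic forms
on $\pp_k$ in which every nonzero form vanishes at $\infty$ to order $m-1$ and
nowhere else. These spaces govern the actions of $(\Z/p\Z)^n$ on the $p$-adic
open disc with equidistant branch locus (cf.\ \cite{GM}, \cite{Pa}). This note
gives a new proof of the main result of \cite{Pa}.

\begin{theo}[Pagot]\label{main}
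Let $p\geq 3$. Spaces $L_{p,2}$ and $L_{3p,2}$ do not exist. Spaces $L_{2p,2}$
exist for $p=3$ and for no other $p$.
\end{theo}

The proof in \cite[\S 2.2]{Pa} takes the three values of $m+1$ in turn. It
determines weighted power sums of the poles by several inductions, solves for
the residues, and concludes with a lemma on binomial coefficients; the value
$3p$ requires several subcases. More recently, Matignon, Pagot and Turchetti
\cite{MPT} excluded the spaces $L_{\lambda p,2}$ for $p>3\lambda$ and the spaces
$L_{p^{n-1},n}$ for $p$ odd, and classified the spaces $L_{4p,2}$ with the help
of a computer. These results do not cover the cases
$(p,\lambda)=(5,2),(3,3),(5,3),(7,3)$ of Theorem~\ref{main}.

As in \cite{Pa}, we put the forms of a space $L_{\lambda p,2}$ over a common
denominator. Their numerators span over $k$ a pencil of polynomials of degree
$\lambda$. Up to a scalar, exactly one nonzero member $Q$ of this pencil has
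degree $d<\lambda$. We prove, for every $\lambda$, that
\[
d\leq\lambda-2,\qquad d\neq 1,\qquad\text{and}\qquad
d=0\ \Longrightarrow\ (p-1)\mid\lambda .
\]
For $\lambda\leq 3$ this leaves only $(p,\lambda)=(3,2)$.

The count of the poles, the pencil and the argument for $d\leq\lambda-2$ come
from \cite{Pa}, and are proved again below. For $\lambda=3$, the assertion
$d\neq1$ is also an intermediate step there. The simplification comes from
working with $Q$ together with the two members $P$, $R$ of the pencil whose
residues are the $p$-th roots and the $p$-th powers of those attached to $Q$.
Then $d\neq 1$ follows from one sum of residues, and the case $d=0$, which takes
up most of the original proof, follows from a comparison of degrees. The example
that gives existence is a special case of a construction of Matignon
(\cite{Ma}, see also \cite[\S 2.3]{Pa}). No result of these papers is used in
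the proof.

\section{Setting and approach}

We fix a coordinate $z$ on $\pp_k-\{\infty\}$ and an integer $\lambda\geq 1$. A
form is \emph{logarithmic} if it equals $\mathrm{d}f/f$ for some $f\in k(z)^*$.
By factoring $f$, we see that the logarithmic forms are the finite sums
$\sum_x h_x\,\dz/(z-x)$ with $x\in k$ and $h_x\in\fp$.

\head{Definition} A \emph{space $L_{\lambda p,2}$} is a two-dimensional
$\fp$-vector space $\Omega$ of logarithmic forms such that each
$\omega\in\Omega-\{0\}$ has a zero of order $\lambda p-2$ at $\infty$ and no
other zero.

\medskip
Since a canonical divisor has degree $-2$, each such $\omega$ has exactly
$\lambda p$ poles. They are simple and lie in $k$.

\subsection{Sums of residues}

We use the residue theorem in the following classical form, due to Euler.

\begin{lemma}\label{euler}
Let $H\in k[z]$ have degree $n\geq1$ and simple roots, and let $G\in k[z]$ have
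degree at most $n-1$. Then
\[
\sum_{H(x)=0}\frac{G(x)}{H'(x)}=0\quad\Longleftrightarrow\quad \deg G\leq n-2 .
\]
\end{lemma}

\head{Proof} Compare the coefficients of $z^{n-1}$ in Lagrange's formula
\[
G(z)=\sum_{H(x)=0}\frac{G(x)}{H'(x)}\,\frac{H(z)}{z-x}.
\]
\finproof

\subsection{The combinatorial condition on $L_{\lambda p,2}$}

Let $\Omega$ be a space $L_{\lambda p,2}$ and let $S\subset k$ be the set of
points at which some form of $\Omega$ has a pole. Put
\[
N=|S|,\qquad D=\prod_{x\in S}(z-x).
\]
For $x\in S$, the residue at $x$ is a nonzero linear map $\Omega\to\fp$, so $x$
is a pole of exactly $p^2-p$ forms of $\Omega$. Counting the pairs (form, pole)
gives $N(p^2-p)=(p^2-1)\lambda p$, that is,
\[
N=(p+1)\lambda\geq 4\lambda .
\]
Thus each nonzero form of $\Omega$ can be written $F\,\dz/D$, where $F$ is a
divisor of $D$ of degree $N-\lambda p=\lambda$.

\subsection{The algebraic condition on $L_{\lambda p,2}$}\label{alg}

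Let $A\,\dz/D$, $B\,\dz/D$ be a basis of $\Omega$. The polynomials $A$ and $B$
are coprime, since a common root would be a point of $S$ at which no form of
$\Omega$ has a pole. Let $a$ be the leading coefficient of $A$ divided by that
of $B$, and put
\[
P=A-a^{1/p}B,\qquad Q=A-aB,\qquad R=A-a^pB .
\]
Then $Q\neq0$, and $d:=\deg Q$ is less than $\lambda$.

\begin{lemma}\label{PQR}
The polynomials $P$ and $R$ have degree $\lambda$, and $Q$ has no root in common
with $PRD$. At every point of $S$,
\begin{equation}\label{frob}
\Bigl(\frac{P}{D'}\Bigr)^{p}=\frac{Q}{D'},\qquad
\Bigl(\frac{Q}{D'}\Bigr)^{p}=\frac{R}{D'} . \tag{$*$}
\end{equation}
\end{lemma}

\head{Proof} The values of $A/D'$ and $B/D'$ on $S$ are residues of logarithmic
forms. They are therefore equal to their $p$-th powers, which gives
\eqref{frob}.

Since $d<\lambda$, the form $Q\,\dz/D$ is not in $\Omega$, so $a\notin\fp$. Hence
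$a^{1/p}$ and $a^p$ differ from $a$, and $\deg P=\deg R=\lambda$. For the same
reason, a root shared by $Q$ and one of $P$, $R$ would be a root of both $A$ and
$B$. Finally, by \eqref{frob}, a root of $Q$ in $S$ would be a root of $R$.
\finproof

\section{Results and examples}

\subsection{Proof of the main result}

\begin{prop}\label{key}
Let $p\geq3$ and $\lambda\geq 1$. Let $\Omega$ be a space $L_{\lambda p,2}$ and
let $d$ be as in \S\ref{alg}. Then $d\leq\lambda-2$ and $d\neq1$. If $d=0$, then
$p-1$ divides $\lambda$.
\end{prop}

\head{Proof} We write $\sum_S f$ for $\sum_{x\in S}f(x)$.

\head{Step 1} $d\leq\lambda-2$.

We have $\deg(z^\lambda P)=2\lambda\leq N-2$, so \eqref{frob} and
Lemma~\ref{euler} give
\[
\sum_S\frac{z^{\lambda p}Q}{D'}=\Bigl(\sum_S\frac{z^{\lambda}P}{D'}\Bigr)^{p}=0 .
\]
The degree $\lambda p+d$ of $z^{\lambda p}Q$ is at most $N-1$. By
Lemma~\ref{euler} it is therefore at most $N-2=\lambda p+\lambda-2$.
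\finstep

\head{Step 2} $d\neq1$.

By \eqref{frob}, at every point of $S$ we have
\[
\Bigl(\frac{P^2R}{QD'}\Bigr)^{p}
=R^p\,\frac{(P/D')^{2p}}{(Q/D')^{p}}
=R^p\,\frac{(Q/D')^{2}}{R/D'}
=\frac{R^{p-1}Q^2}{D'} .
\]
As $\deg(R^{p-1}Q^2)=(p-1)\lambda+2d\leq N-2$, the right side sums to zero over
$S$. Hence
\[
\sum_S\frac{P^2R}{QD'}=0 .
\]
Suppose that $d=1$, and let $y$ be the root of $Q$. Then $QD$ has $N+1$ simple
roots, and $\deg(P^2R)=3\lambda\leq N-1$. Lemma~\ref{euler} with $H=QD$ gives
\[
\frac{P(y)^2R(y)}{Q'(y)D(y)}=-\sum_S\frac{P^2R}{QD'}=0 ,
\]
which contradicts Lemma~\ref{PQR}.
\finstep

\head{Step 3} If $d=0$, then $p-1$ divides $\lambda$.

Here $Q$ is a nonzero constant. The relations \eqref{frob} say that
$P^p=Q\,(D')^{p-1}$ and $Q^p=R\,(D')^{p-1}$ on $S$. Thus $P^pR-Q^{p+1}$ vanishes
on $S$. This polynomial has degree $N$, so
\begin{equation}\label{moore}
P^pR-Q^{p+1}=cD\qquad\text{for some } c\in k^* .
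\end{equation}
Differentiating gives $cD'=P^pR'$, and therefore $cRD'=Q^{p+1}R'$ on $S$. Raise
this to the power $p-1$ and substitute $R\,(D')^{p-1}=Q^p$. We find that, on $S$,
\begin{equation}\label{ode}
R^{p-2}=\gamma\,(R')^{p-1},\qquad\text{where }
\gamma=c^{1-p}Q^{p^2-p-1}\in k^* .
\end{equation}
Both sides have degree less than $N=|S|$, so \eqref{ode} holds in $k[z]$.
Comparing degrees gives $(p-2)\lambda=(p-1)\deg R'$. Hence $p-1$ divides
$\lambda$.
\finproof

\head{Proof of Theorem \ref{main}} Suppose that a space $L_{\lambda p,2}$ exists
with $\lambda\leq3$. By Proposition~\ref{key} we have $d\leq1$ and $d\neq1$. So
$d=0$, and the even number $p-1$ divides $\lambda$. This forces $\lambda=2$ and
$p=3$. Conversely, for $p=3$ the example in \S\ref{ex} is a space $L_{6,2}$.
\finproof

\subsection{An example of a space $L_{p(p-1),2}$}\label{ex}

Let $\Tr(x)=x+x^p$ be the trace from $\F_{p^2}$ to $\fp$. For $u\in\F_{p^2}$, put
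\[
\omega_u=\frac{uz+u^pz^p}{z-z^{p^2}}\,\dz
=\sum_{x\in\F_{p^2}}\frac{\Tr(ux)}{z-x}\,\dz .
\]
This form is logarithmic, and the map $u\mapsto\omega_u$ is $\fp$-linear and
injective. For $u\neq0$, the numerator has degree $p$ and vanishes at the $p$
points $x\in\F_{p^2}$ with $\Tr(ux)=0$, so it divides the denominator. Thus
$\omega_u=\dz/G_u$ for a polynomial $G_u$ of degree $p(p-1)$. Its only zero is at
$\infty$, and has order $p(p-1)-2$. The forms $\omega_u$ therefore make up a space
$L_{p(p-1),2}$.

\medskip
The proof of Theorem~\ref{main} is now complete. We close with two comments.

\head{Remark 1} Step 3 also locates the poles when $d=0$. By \eqref{ode}, the
multiplicity of each root of $R$ is divisible by $p-1$. So $R=T^{p-1}$ with
$T\in k[z]$, and \eqref{ode} then says that $T'$ is a nonzero constant. Writing
$P=\alpha R+\beta$ with $\alpha\in k^*$ and $\beta\in k$, we obtain from
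\eqref{moore}
\[
c\,TD=\alpha^pT^{p^2}+\beta^pT^p-Q^{p+1}T .
\]
The right side is a separable additive polynomial in $T$. Hence
$S=T^{-1}(V-\{0\})$ for an $\fp$-plane $V\subset k$. For $(p,\lambda)=(3,2)$ the
polynomial $T$ has degree one, and we recover the description of the eight poles
given in \cite[\S 2.2]{Pa}. Note also that the left side of \eqref{moore} is
$a-a^p$ times the Moore determinant $A^pB-AB^p$ used in \cite[\S 1.3]{Pa}.

\head{Remark 2} For $\lambda\geq4$, Proposition~\ref{key} allows the values
$2\leq d\leq\lambda-2$, and both ends of this range can occur. Indeed, for $p=3$
the lists of \cite{MPT} contain spaces $L_{12,2}$ with $d=2$ and spaces
$L_{15,2}$ with $d=3$.

\end{document}
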